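# Brownian representation of cylindrical martingales by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yaroslavtsev proved that a cylindrical continuous local martingale on a Banach space with separable dual is a stochastic integral with respect to a cylindrical Brownian motion if and only if its covariations are absolutely continuous. We give a short proof that uses only scalar stochastic calculus. It is the usual construction of an orthonormal basis, with the covariation density $d[N,L]/dt$ in place of the inner product. The same argument gives his closed-operator representation theorem without operator theory, and it removes the separability hypothesis from the main theorem. We also give a short proof of his time-change theorem.

## 1. Introduction

Fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. Let $\mathcal M$ be the space of real continuous local martingales starting at $0$. It carries the metrizable topology of uniform convergence on compacts in probability (ucp). Starting at $0$ is necessary for being a stochastic integral; in general one first subtracts the initial value. A dot denotes stochastic integration.

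A *cylindrical continuous local martingale* on a Banach space $X$ is a continuous linear map $M:X^*\to\mathcal M$. If $X^*$ is separable, so is the range of $M$. The following statement, with $E=X^*$, therefore contains the main theorem of Yaroslavtsev [Y, Theorem 3.17].

**Theorem 1.** *Let $E$ be a real vector space and $M:E\to\mathcal M$ a linear map with separable range. The following are equivalent.*

**(a)** *For all $x,y\in E$, the covariation $[Mx,My]$ is a.s. absolutely continuous.*

**(b)** *There are a Hilbert space $H$ and, on an extension of the filtered space, an $H$-cylindrical Brownian motion $W$ and progressive $H$-valued processes $g(x)$ such that $Mx=g(x)\cdot W$ for every $x\in E$.*

*In (b) one can take $H=\ell^2$ and $g(x)=Gx$, where $G(t,\omega):E\to\ell^2$ is linear for every $(t,\omega)\in\mathbb R_+\times\Omega$ and each $Gx$ is predictable for the original filtration.*

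### Previous results

The scalar case is due to Doob [D]. For the finite-dimensional case see [K, Theorem 18.12], and for Hilbert-space-valued martingales see [DZ, Theorem 8.2]. Ondreját [O1, O2] treated cylindrical martingales whose covariation is generated by a process of bounded operators, using a measurable functional calculus. Ondreját and Veraar [OV] deduced a version for UMD spaces. The recent theorem of Cambronero, Campos, Fonseca-Mora and Mena [CCFM], for cylindrical martingale-valued measures, also assumes a covariance given by bounded operators.

Theorem 1 makes no such assumption, and in general not even closed operators are available [Y, Example 3.15]. The only proof I know at this generality is the one in [Y]. It has five stages:

1. Embed the Banach space in a Hilbert space.
2. Use the radonification theorem of [JKRR] to obtain a Hilbert-space-valued martingale.
3. Establish absolute continuity of its quadratic variation and factor its covariance.
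4. Apply the Hilbert space representation theorem [DZ, Theorem 8.2].
5. Extend the representation from a dense subspace, and make the integrand pointwise linear with a Hamel basis.

### What is new

Our proof replaces stages 1–4 by one scalar recursion, and the extension argument by one inequality. It invokes no representation theorem, not even the scalar one. It uses no vector-valued martingales, covariance operators, operator square roots or pseudo-inverses, and no theory of stable subspaces. The whole proof is Section 3.

Section 4 draws three further conclusions.

- The integrand can be prescribed. This proves [Y, Theorem 3.8] without reflexivity or closedness, and without the Borel calculus of [Y, Appendix A].
- Separability can be dropped if $H$ may be nonseparable. Thus the equivalence in Theorem 1 holds on every Banach space.
- The time-change theorem [Y, Theorem 3.21] holds, with the parallelogram law replacing [Y, Appendix B].

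The individual devices are classical. Orthogonalization of martingales goes back to Motoo and Watanabe [MW] and Kunita and Watanabe [KW]; see also [DV]. Filling the degenerate times with independent noise is Doob's idea. To my recollection, the two are combined for countable families of additive martingales of a Markov process in [CJ]. Reading off the integrand from covariation densities, and the final Hamel basis step, are as in [Y]. The contribution here is that these devices, applied directly to densities, give the full theorem with no infinite-dimensional input.

## 2. Standard facts and notation

We use the following facts of scalar stochastic calculus; see [K, Chapters 17–18].

**(S1) Integrals.** If $N\in\mathcal M$ and $f$ is progressive with $\int_0^t f^2\,d[N]<\infty$ a.s. for all $t$, then $f\cdot N\in\mathcal M$ and $[f\cdot N,L]=\int f\,d[N,L]$. Integration is linear and associative. If $[N]=0$, then $N=0$.

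**(S2) Limits.** The space $\mathcal M$ is complete, and $N_j\to0$ if and only if $[N_j]_t\to0$ in probability for each $t$. By Cauchy–Schwarz, $[N,L]_t$ is therefore jointly continuous in $(N,L)$, in probability.

**(S3) Independent noise.** Adjoin independent Brownian motions $(B_i)$ by taking a product space with the augmented product filtration. Elements of $\mathcal M$ remain local martingales, with the same brackets and integrals. Moreover $[N,B_i]=0$ for every $N\in\mathcal M$.

By Lévy's characterization, an $H$-cylindrical Brownian motion is a linear map $W$ from $H$ to continuous local martingales starting at $0$, with $[Wh]_t=t\|h\|^2$. Given an orthonormal basis $(e_i)$, this is the same as a family $W_i=We_i$ with $[W_i,W_j]_t=\delta_{ij}t$.

Let $g$ be progressive and separably valued in $H$, with $\int_0^t\|g\|^2ds<\infty$ a.s. for all $t$. Its integral is defined by the first formula below, and (S1) and (S2) give the second:
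$$
g\cdot W=\sum_i\langle g,e_i\rangle\cdot W_i,\qquad [g\cdot W]=\int_0^\cdot\|g\|^2\,ds. \tag{1}
$$

## 3. Proof of Theorem 1

### The inner product

Let $\mathcal A$ be the set of $N\in\mathcal M$ for which $[N]$ is a.s. absolutely continuous. In the parallelogram law
$$
[N+L]+[N-L]=2[N]+2[L] \tag{2}
$$
every term is nondecreasing. Hence $\mathcal A$ is a vector space, and by polarization $[N,L]$ is absolutely continuous for $N,L\in\mathcal A$. Put
$$
(N,L)=\frac{d[N,L]}{dt},\qquad \sigma_N=(N,N)^{1/2}.
$$
A predictable version is $\lim_m m\big([N,L]_t-[N,L]_{(t-1/m)^+}\big)$, taken to be $0$ where no finite limit exists. Relations between densities are understood $dt\otimes\mathbb P$-a.e.

The form $(\cdot,\cdot)$ is symmetric, bilinear and nonnegative, and it satisfies
$$
(f\cdot N,L)=f\,(N,L),\qquad |(N,L)|\le\sigma_N\sigma_L .
$$
The first relation is (S1). The second follows from $(N+qL,N+qL)\ge0$ for all rational $q$.

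Call a family $(U_k)$ in $\mathcal A$ *orthonormal* if $(U_j,U_k)=0$ for $j\ne k$ and each $\sigma_{U_k}$ takes only the values $0$ and $1$. For such a family and any $N\in\mathcal A$, Cauchy–Schwarz gives
$$
|(N,U_k)|\le\sigma_N,\qquad (N,U_k)\,\sigma_{U_k}=(N,U_k). \tag{3}
$$

Every $R\in\mathcal A$ can be normalized. With the convention $0^{-1}=0$, put $R^\circ=\sigma_R^{-1}\cdot R$. The integral exists because $\int_0^t\sigma_R^{-2}\,d[R]\le t$. We have
$$
\sigma_{R^\circ}=\mathbf 1_{\{\sigma_R>0\}},\qquad (R,R^\circ)=\sigma_R, \tag{4}
$$
and $R^\circ$ is orthogonal to everything that $R$ is orthogonal to.

**Lemma (Bessel's identity).** *Let $(U_k)$ be a finite or countable orthonormal family. Then*
$$
QN=N-\sum_k(N,U_k)\cdot U_k
$$
*defines a linear map $Q:\mathcal A\to\mathcal A$, and*
$$
(QN,U_k)=0,\qquad \sigma_{QN}^2=\sigma_N^2-\sum_k(N,U_k)^2. \tag{5}
$$

*Proof.* Put $a_k=(N,U_k)$ and $S_n=\sum_{k\le n}a_k\cdot U_k$. By (3), these integrals exist and $(S_n,U_k)=a_k$ for $k\le n$. Hence $(S_n,S_n)=(S_n,N)=\sum_{k\le n}a_k^2$, and so
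$$
[N-S_n,U_k]=0\quad(k\le n),\qquad
[N-S_n]=\int_0^\cdot\Big(\sigma_N^2-\sum_{k\le n}a_k^2\Big)ds .
$$
This proves the finite case and shows that $\sum_k a_k^2\le\sigma_N^2$.

In the infinite case, dominated convergence gives $[S_n-S_m]_t=\int_0^t\sum_{m<k\le n}a_k^2\,ds\to0$ a.s. as $m,n\to\infty$. By (S2), $S_n$ converges in $\mathcal M$ and the two displayed identities pass to the limit. Linearity is clear. ∎

### Proof that (a) implies (b)

Choose a sequence $M_n=Mx_n$ that is dense in $M(E)\subset\mathcal A$.

**Step 1: orthonormalize.** Define recursively
$$
R_n=M_n-\sum_{k<n}(M_n,U_k)\cdot U_k,\qquad U_n=R_n^\circ. \tag{6}
$$
By (4), (5) and induction, $(U_n)$ is orthonormal. Also $(M_n,U_n)=(R_n,U_n)=\sigma_{R_n}$. So (5), applied to the family $(U_k)_{k<n}$, reads
$$
\sigma_{M_n}^2=\sum_{k\le n}(M_n,U_k)^2. \tag{7}
$$

**Step 2: expand.** Let $Q$ be the map of the Lemma for the whole sequence $(U_k)$. By (5) and (7), $QM_n=0$ for all $n$. Given $x\in E$, choose $M_{n_j}\to Mx$. By (5) and (S2),
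$$
[QMx]_t=[Q(Mx-M_{n_j})]_t\le[Mx-M_{n_j}]_t\longrightarrow0
$$
in probability. Thus $QMx=0$, which means that
$$
Mx=\sum_k(Mx,U_k)\cdot U_k,\qquad \sigma_{Mx}^2=\sum_k(Mx,U_k)^2. \tag{8}
$$

**Step 3: fill the gaps.** Adjoin independent Brownian motions $B_k$ as in (S3), and set
$$
W_k=U_k+(1-\sigma_{U_k})\cdot B_k .
$$
Since $\sigma_{U_k}^2+(1-\sigma_{U_k})^2=1$, we have $[W_j,W_k]_t=\delta_{jk}t$. So $W=(W_k)$ is an $\ell^2$-cylindrical Brownian motion. By (3), $(Mx,U_k)\cdot W_k=(Mx,U_k)\cdot U_k$. Therefore (8) says that
$$
g(x)=\big((Mx,U_k)\big)_{k\ge1}
$$
satisfies $\int_0^t\|g(x)\|^2ds=[Mx]_t<\infty$ and $Mx=g(x)\cdot W$. This is (b).

**Step 4: choose linear versions.** For each $b$ in a Hamel basis of $E$, fix a predictable version of $g(b)$. Set it to $0$ on the predictable null set where it is not square summable. Define $G(t,\omega)b=g(b)(t,\omega)$ and extend linearly. Each $x$ is a finite combination of basis vectors, so $Gx$ is predictable and equals $g(x)$ a.e. This proves the last assertion of the theorem.

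### Proof that (b) implies (a)

By (1), $[Mx]$ is absolutely continuous on the extension. The bracket is a limit in probability of sums of squared increments, so it is the same on the original space. Polarization gives (a). ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

### 4.1 A prescribed integrand

**Theorem 2.** *Let $M:E\to\mathcal M$ be linear with separable range, and let $H$ be a separable Hilbert space. Suppose that $\gamma(x)$, $x\in E$, are progressive $H$-valued processes with*
$$
[Mx,My]=\int_0^\cdot\langle\gamma(x),\gamma(y)\rangle\,ds\qquad(x,y\in E).
$$
*Then on an extension there is an $H$-cylindrical Brownian motion $V$ such that $Mx=\gamma(x)\cdot V$ for all $x\in E$.*

In [Y, Theorem 3.8], $E=X^*$ for a separable reflexive space $X$, and $\gamma(x^*)=\Gamma^*x^*$ for a process $\Gamma$ of closed operators from $H$ to $X$. Theorem 2 gives the substantial implication of that theorem. The other implication is (1), polarized.

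*Proof.* Keep the notation of Steps 1 and 2, and copy the recursion (6) in $H$:
$$
u_n=\sigma_{R_n}^{-1}\Big(\gamma(x_n)-\sum_{k<n}(M_n,U_k)\,u_k\Big).
$$
These processes are progressive. Suppose an $H$-valued process $f$ and an element $N\in\mathcal A$ satisfy $\langle f,\gamma(x_n)\rangle=(N,M_n)$ for all $n$. Then $\langle f,u_n\rangle=(N,U_n)$ for all $n$, because both sides obey the same recursion. Apply this first with $f=\gamma(x)$, $N=Mx$. The result allows us to apply it again with $f=u_m$, $N=U_m$. We obtain
$$
\langle\gamma(x),u_n\rangle=(Mx,U_n),\qquad \langle u_m,u_n\rangle=(U_m,U_n). \tag{9}
$$

After setting all $u_k$ to $0$ on one progressive null set, the nonzero vectors $u_k(t,\omega)$ are orthonormal at every point. Thus $Ph=\sum_k\langle h,u_k\rangle u_k$ defines an orthogonal projection, and $Ph$ is progressive. By (8) and (9), $\|P\gamma(x)\|^2=\sigma_{Mx}^2=\|\gamma(x)\|^2$. Hence $P\gamma(x)=\gamma(x)$ a.e.

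Adjoin an independent $H$-cylindrical Brownian motion $B$, and put
$$
Vh=\sum_k\langle h,u_k\rangle\cdot U_k+(h-Ph)\cdot B .
$$
The terms of the series are orthogonal and have brackets $\int\langle h,u_k\rangle^2ds$, so the series converges by (S2). The map $V$ is linear, and
$$
[Vh]_t=\int_0^t\big(\|Ph\|^2+\|h-Ph\|^2\big)ds=t\|h\|^2 .
$$
So $V$ is a cylindrical Brownian motion. By (9),
$$
[Mx,Vh]=\int_0^\cdot\langle P\gamma(x),h\rangle\,ds=\int_0^\cdot\langle\gamma(x),h\rangle\,ds .
$$
Summing over an orthonormal basis as in (1) gives $[Mx,\gamma(x)\cdot V]=\int\|\gamma(x)\|^2ds$. This also equals both $[Mx]$ and $[\gamma(x)\cdot V]$. Therefore $[Mx-\gamma(x)\cdot V]=0$. ∎

### 4.2 No separability

**Theorem 3.** *There are a set $I$ and an $\ell^2(I)$-cylindrical Brownian motion $W$ on an extension, depending only on the filtered space, such that every $N\in\mathcal A$ is a stochastic integral with respect to $W$. Theorem 1 holds for every linear map $M:E\to\mathcal M$, with $\ell^2(I)$ in place of $\ell^2$.*

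*Proof.* By Zorn's lemma, take a maximal orthonormal set $\{U_i:i\in I\}$ of nonzero elements of $\mathcal A$. Fix $N\in\mathcal A$ and put
$$
c_i=\mathbb E\int_0^\infty e^{-t}\,\frac{(N,U_i)^2}{1+\sigma_N^2}\,dt .
$$
By (5), every finite sum of the $c_i$ is at most $1$. Hence $J=\{i:c_i>0\}$ is countable.

Let $R=N-\sum_{j\in J}(N,U_j)\cdot U_j$. By the Lemma, $R$ is orthogonal to $U_i$ for $i\in J$. It is also orthogonal to $U_i$ for $i\notin J$, since $N$ and every $U_j$ with $j\in J$ are. Maximality forces $R^\circ=0$, so $R=0$ by (4).

Thus (8) holds with any $N\in\mathcal A$ in place of $Mx$, with countably many nonzero terms. Steps 3 and 4 apply unchanged, using independent Brownian motions $(B_i)_{i\in I}$. The proof that (b) implies (a) did not use separability. ∎

A separable $H$ does not always suffice. Let $M$ be a cylindrical Brownian motion on a Hilbert space with an uncountable orthonormal basis $(e_i)$, and suppose it is represented by countably many $W_k$. By the counting argument above, each $W_k$ is orthogonal to all but countably many $Me_i$. Some $Me_i$ is then orthogonal to every $W_k$, so its integrand vanishes. This contradicts $[Me_i]_t=t$.

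### 4.3 Time change

**Theorem 4.** *Let $M:E\to\mathcal M$ be linear with separable range. There is a continuous, strictly increasing family of stopping times $\tau_s\le s$, with $\tau_s\to\infty$, such that $x\mapsto(Mx)\circ\tau$ satisfies the hypothesis and conditions (a) and (b) of Theorem 1 for the filtration $(\mathcal F_{\tau_s})$.*

*Proof.* We first show that $\mathcal A$ is closed in $\mathcal M$, for any filtration. Let $N_j\in\mathcal A$ converge to $N$, and fix $T$. Along a subsequence, $[N-N_j]_T\to0$ a.s. By (2),
$$
d[N]\le2\,d[N_j]+2\,d[N-N_j].
$$
So almost surely, every Lebesgue-null Borel set $Z\subset[0,T]$ satisfies $\int_Zd[N]\le2[N-N_j]_T\to0$. Hence $N\in\mathcal A$.

Now let $(M_n)$ be dense in $M(E)$. We use a variant of the clock in [Y]:
$$
A_t=t+\sum_{n\ge1}2^{-n}\arctan[M_n]_t .
$$
This process is adapted, continuous and strictly increasing, with $A_0=0$ and $t\le A_t\le t+\pi/2$. Its inverse $\tau$ is a continuous, strictly increasing family of stopping times with $s-\pi/2\le\tau_s\le s$.

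For every $N\in\mathcal M$, the scalar time-change theorem [K, Theorem 17.24] says that $N\circ\tau$ is a continuous $(\mathcal F_{\tau_s})$-local martingale with bracket $[N]\circ\tau$. In the identity
$$
s=\tau_s+\sum_n2^{-n}\arctan[M_n]_{\tau_s}
$$
all terms are nondecreasing in $s$. Thus $\arctan[M_n]_{\tau_s}$ is $2^n$-Lipschitz in $s$, and $[M_n\circ\tau]$ is locally Lipschitz.

Since $\tau_s\le s$, the map $N\mapsto N\circ\tau$ is ucp-continuous. The sequence $(M_n\circ\tau)$ is therefore dense in the range of the time-changed map. By the closedness proved above, every $(Mx)\circ\tau$ has an absolutely continuous bracket, and Theorem 1 applies. ∎
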